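\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,paralist,tikz}

\let\doendproof\endproof
\renewcommand{\endproof}{\hfill$\qed$\doendproof}
\newcommand{\Le}{\mathsf{L}}
\newcommand{\Ri}{\mathsf{R}}
\newcommand{\occ}{\operatorname{occ}}

\title{The Exponential Complexity of String Graphs\\ and Weak Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A \emph{string graph} is an intersection graph of curves in the plane.
Recognizing string graphs is NP-complete, and so is {\sc Weak Realizability},
which asks for a drawing of a graph in which prescribed pairs of edges do not
cross and which includes streamed, partial, and simultaneous planarity. We
study how much exponential time these problems need.

We reduce 3-SAT with $N$ clauses to recognizing string graphs with only
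$O(\sqrt{N\log N})$ vertices. Under the Exponential Time Hypothesis, string
graphs on $n$ vertices therefore cannot be recognized in $2^{o(n^2/\log n)}$
time. Up to the logarithm in the exponent, this is the time needed to list all
graphs on $n$ vertices. The reduction also shows that exhaustive search is
essentially optimal for intersection graphs of grid paths with $n^\alpha$
bends, for every $0<\alpha\le1$. For {\sc Weak Realizability} with $n$ vertices
and $m$ edges we give a $2^{O(nm\log^2m)}$-time algorithm. It searches a family
of drawings that depends only on the graph, and we prove that such families can
require $2^{\Omega(nm)}$ members.
\end{abstract}

\section{Introduction}

Suppose that we are told, for each pair out of $n$ curves, whether the two
curves have to meet or have to be disjoint. Can the curves be drawn in the
plane? This is the recognition problem for \emph{string graphs}, which goes
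back to Sinden~\cite{sinden}. In graph drawing it appears in two
forms~\cite{kln}. Both take a graph $G$ and a set $R$ of pairs of its edges,
called \emph{conflicts}. {\sc Weak Realizability} asks for a drawing of $G$ in
which no pair in $R$ crosses. {\sc Realizability} requires in addition that all
other pairs do cross.

Many notions of planarity are special cases. One is the {\sc Streamed
Planarity} problem of Da Lozzo and Rutter~\cite{dr}, where two edges are in
conflict if they are visible at the same time. Another is {\sc Simultaneous
Embedding with Fixed Edges} (SEFE), where two edges are in conflict if they
belong to a common input graph~\cite{gjpss}. Much work has gone into separating
the polynomial cases from the NP-complete ones. Here we ask what it costs to
solve the general problems exactly.

Most NP-complete graph problems can be solved in $2^{O(n\log n)}$ time, and
planarity often brings this down to $2^{O(\sqrt n)}$. We show that string graph
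recognition lies at the opposite extreme: its exponent is at least almost
quadratic.

\smallskip
\noindent\textbf{Related Work.}
Kratochv\'{\i}l~\cite{k91} proved that all three problems are NP-hard.
Solutions may need exponentially many crossings~\cite{km}. Decidability was
shown by Pach and T\'oth~\cite{pt} and by Schaefer and
\v{S}tefankovi\v{c}~\cite{ss}, and membership in NP by Schaefer, Sedgwick, and
\v{S}tefankovi\v{c}~\cite{sss}. Hardness persists for streams with a constant
window~\cite{dr}, for paths with a fixed number of bends~\cite{cjkv}, and in
other restricted settings~\cite{ajks,satr,mp}. A polynomial-time algorithm for
SEFE of two graphs was announced recently~\cite{sefe2}.

The hardness proofs that we know spend at least one vertex per clause. Under
the Exponential Time Hypothesis (ETH) they can thus give no bound beyond
$2^{\Omega(n)}$. As for upper bounds, a weakly realizable instance with $n$
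vertices and $m$ edges can be certified by listing how often each edge crosses
each edge of a triangulation~\cite{sss,ss}. This takes $O(nm^2)$ bits, and we
are not aware of an algorithm faster than the resulting $2^{O(nm^2)}$.

Lower bounds with a superlinear exponent are obtained by letting each vertex
take care of many variables. This idea gives $2^{\Omega(n\log n)}$ for subgraph
isomorphism~\cite{cygan}, $2^{\Omega(n^{3/2})}$ for rainbow
coloring~\cite{kls}, and $2^{\Omega(n^2)}$ for list edge coloring~\cite{ks},
whose input contains a list for every edge. There are barriers to such
results~\cite{kumi}. Braulov et al.~\cite{bckm} put forward the hypothesis that
reductions from sparse 3-SAT cannot give lower bounds beyond
$2^{\Omega(s/\log s)}$ for inputs of $s$ bits. If the input is just a graph,
this limit is $2^{\Omega(n^2/\log n)}$.

\smallskip
\noindent\textbf{Our Contributions.}
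Our main result is that string graph recognition attains this limit. In detail,
we prove the following.
\begin{compactenum}
\item Under ETH, string graphs on $n$ vertices cannot be recognized in
$2^{o(n^2/\log n)}$ time. The same holds for {\sc Realizability} of a matching
with $n$ edges.
\item Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, instances of string
graph recognition cannot be compressed to $O(n^{2-\varepsilon})$ bits in
polynomial time.
\item Let $k=\lceil n^\alpha\rceil$ with $0<\alpha\le 1$. Intersection graphs
of grid paths with at most $k$ bends can be recognized in $2^{O(nk\log n)}$
time but, under ETH, not in $2^{o(nk/\log n)}$ time.
\item {\sc Weak Realizability}, and hence SEFE for any number of graphs, can be
solved in $2^{O(nm\log^2m)}$ time. Among algorithms that try out a family of
drawings chosen independently of $R$, the exponent is optimal up to the factor
$\log^2m$.
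\end{compactenum}
The hardness comes from the intersections that are \emph{required}. With $n$
curves we can require almost $n^2$ contacts and let each of them choose between
two or three places. The algorithm rests on a different observation: in a
minimal drawing, a route that is traveled $W$ times is shared by more than
$\log W$ edges, so it has to be described for only a few of them.

Two gaps remain. Our upper bound for unrestricted string graphs is
$2^{O(n^4\log^2n)}$, and we do not prove a lower bound on the running time of
arbitrary algorithms for {\sc Weak Realizability}.

\section{Preliminaries}

Input graphs are simple, logarithms are binary, and we draw on the sphere. As
usual, strings and edges are simple polygonal arcs, and edges of a drawing meet
only in common endpoints and in finitely many proper crossings. Every string
graph has a representation in which all intersections are proper crossings.
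Hence string graph recognition is {\sc Realizability} for matchings. A drawing
in which no conflict of $R$ crosses is a \emph{weak realization} of $(G,R)$. A
graph is \emph{$B_k$-VPG} if it is an intersection graph of axis-parallel paths
with at most $k$ bends each.

We use two standard facts on finite unions of segments. The first one is
Sinden's obstruction~\cite{sinden}; the union of the sets would be a plane
graph with a $K_5$-minor.
\begin{compactenum}
\item[(F1)] There are no connected sets $X_i$ and $Y_{ij}$, for
$1\le i\le5$ and $i<j\le5$, such that the $X_i$ are pairwise disjoint, the
$Y_{ij}$ are pairwise disjoint, and $Y_{ij}$ meets $X_l$ exactly if
$l\in\{i,j\}$.
\item[(F2)] Let $Q$ be a closed disk bounded by four arcs
$\alpha_1,\dots,\alpha_4$ in this order. Every $\alpha_1$--$\alpha_3$ path in
$Q$ meets every $\alpha_2$--$\alpha_4$ path in $Q$. If a set $Z$ avoids
$\alpha_2\cup\alpha_4$, then $Z\cap Q$ contains an $\alpha_1$--$\alpha_3$ path
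or $Q\setminus Z$ contains a polygonal $\alpha_2$--$\alpha_4$ path.
\end{compactenum}

ETH implies that 3-SAT with $N$ clauses has no $2^{o(N)}$-time
algorithm~\cite{ipz}. We also need routing in Bene\v{s}
networks~\cite{benes,waksman}, which has been used for ETH lower bounds
in~\cite{cdnw}. Let $(b_0,\dots,b_{2d-1})=(1,2,\dots,d,d,\dots,2,1)$.
\begin{compactenum}
\item[(F3)] Every permutation $\pi$ of $\{0,1\}^d$ can be written, in time
polynomial in $2^d$, as a product $\pi_{2d-1}\circ\dots\circ\pi_0$ of
permutations such that $z$ and $\pi_s(z)$ differ at most in bit $b_s$, for all
$s$ and $z$.
\end{compactenum}

\section{Complexity}

All our lower bounds on running times follow from one reduction.

\begin{theorem}\label{th:reduction}
Given a 3-CNF formula $\varphi$ with $N\ge2$ clauses and a power of two $k$
with $4\le k\le4N$, one can compute in polynomial time a graph with
$O(k+(N\log N)/k)$ vertices that is $B_{O(k)}$-VPG if $\varphi$ is satisfiable
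and is not a string graph otherwise.
\end{theorem}

We pass through an auxiliary problem, {\sc Selection}. An instance has a set
$C$ of \emph{columns}. For each sign $\sigma\in\{+,-\}$ it has a set $A^\sigma$
of \emph{rows}, a set $T^\sigma$ of \emph{targets}, and a set
$D^\sigma\subseteq A^\sigma\times T^\sigma$ of \emph{demands}. A target is a
set of two or three columns. Finally, some pairs in $A^+\times A^-$ are
declared \emph{rivals}. A \emph{solution} assigns a set $S_a\subseteq C$ to
each row $a$ so that $S_a\cap t\ne\emptyset$ for each demand $(a,t)$, and
$S_a\cap S_b=\emptyset$ for all rivals $a,b$.

The next lemma encodes the formula in the demands, while keeping the numbers of
rows, columns, and targets small.

\begin{lemma}\label{le:selection}
For $\varphi$ and $k$ as in Theorem~\ref{th:reduction}, one can compute in
polynomial time an instance of {\sc Selection} that has a solution if and only
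if $\varphi$ is satisfiable. It has $O(k)$ columns, $O(k)$ targets, and
$O((N\log N)/k)$ rows, and each row has at most five rivals.
\end{lemma}

\begin{proof}
Let $d=\lceil\log 4N\rceil$ and $h=\log k$, so that $2\le h\le d$. By repeating
literals, assume that every clause has exactly three. Name the occurrences of
variables by distinct strings $z\in\{0,1\}^d$ such that the three names in a
clause start with $00$, $01$, $10$ and agree in all other bits. Let $\pi$
permute the occurrences of each variable cyclically and fix the unused strings.
Decompose $\pi$ by (F3).

We define a formula $\psi$ on variables $y_{s,z}$ with $s\in\mathbb Z_{2d}$ and
$z\in\{0,1\}^d$. It contains the equalities $y_{s,z}=y_{s+1,\pi_s(z)}$, each
written as two clauses. It also contains the clauses of $\varphi$, with the
variable in occurrence $z$ replaced by $y_{0,z}$. Values for the $y_{0,z}$
extend to a solution of the equalities exactly if $y_{0,z}=y_{0,\pi(z)}$ for
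all $z$. So $\psi$ is satisfiable if and only if $\varphi$ is.

The \emph{row} of $y_{s,z}$ is $(s,z_{h+1}\dots z_d)$. Its \emph{place} is
$(s\bmod2,u)$, where $u$ is $z_1\dots z_h$ shifted cyclically to the left by
$b_s-1$ positions. There are $2d2^d/k$ rows and $2k$ places, and a variable is
determined by its row and its place.

The equalities join a row with first entry $s$ to at most two rows with first
entry $s+1$ and to at most two with first entry $s-1$. For the places, note
that $u$ starts with bit $z_{b_s}$ if $b_s\le h$, and that
$|b_{s+1}-b_s|\le1$ for all $s\in\mathbb Z_{2d}$. So the string in the place of
$y_{s+1,\pi_s(z)}$ arises from $u$ by possibly flipping its first bit and then
shifting by at most one position. Thus the equalities use at most $12k$ pairs
of places. Each clause of $\varphi$ lies within one row, and these clauses use
at most $k/4$ triples of places.

Let $A^+$ be the set of rows just defined. The columns are the pairs
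$(p,\epsilon)$ of a place and a truth value. For each variable, with row $a$
and place $p$, put the demand $(a,\{(p,0),(p,1)\})$ into $D^+$. For each clause
of $\psi$, let $b$ be the set of the one or two rows of its variables. Put $b$
into $A^-$ and make it a rival of its members. Let $t$ contain, for each
literal of the clause, the pair of its place and the value that makes it false.
Put $(b,t)$ into $D^-$. Let $T^\sigma$ consist of the targets that occur in
$D^\sigma$. As equal sets are identified, the claimed bounds hold.

Given a solution, assign to the variable with row $a$ and place $p$ a value
$\epsilon$ with $(p,\epsilon)\in S_a$. If the clause behind a demand $(b,t)$
were false, every column of $t$ would be taken by a rival of $b$, which is
impossible.

Conversely, take a satisfying assignment of $\psi$. For $a\in A^+$, let $S_a$
consist of the pairs of place and value of the variables in row $a$. For
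$b\in A^-$, let $S_b$ consist of all columns not taken by a rival of $b$.
Consider a demand $(b,t)$ and a true literal of its clause. The column of this
literal in $t$ is not taken by the row of its variable. Nor is it taken by the
other member of $b$, if there is one, since the places of that row have the
other parity. So $S_b$ meets $t$.
\end{proof}

We now turn such an instance $I$ into a graph $G_I$. Let $C=\{1,\dots,r\}$, and
treat $T^+$ and $T^-$ as disjoint. The vertices of $G_I$ are
\begin{compactitem}
\item all rows and all targets;
\item for $0\le g\le r$ and each sign $\sigma$, an \emph{entrance}
$i_g^\sigma$, an \emph{exit} $o_g^\sigma$, and a \emph{lid} $\ell_g^\sigma$,
where the six vertices with index $g$ form \emph{cell} $g$;
\item \emph{links} $p_0,\dots,p_{r+1}$; and
\item the $13$ vertices of the \emph{frame}, which is obtained by subdividing
each edge of a wheel with rim $v^L,v^+,v^R,v^-$ once.
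\end{compactitem}
Besides the edges of the frame, $G_I$ has exactly the following edges, for all
$g$ and $\sigma$.
\begin{compactenum}
\item[(E1)] The edges $v^Lp_0$ and $v^Rp_{r+1}$, and a clique on
$A^\sigma\cup T^{-\sigma}\cup\{v^\sigma\}$.
\item[(E2)] Cliques on $\{p_g,i_g^+,i_g^-\}$, on
$\{i_g^{-\sigma},o_g^{\sigma},\ell_g^{\sigma}\}$, and on
$\{o_g^+,o_g^-,\ell_g^+,\ell_g^-,p_{g+1}\}$.
\item[(E3)] Edges from each $a\in A^\sigma$ to $i_g^\sigma$ and $o_g^\sigma$,
and from each $t\in T^\sigma$ with $g\in t$ to $\ell_g^\sigma$.
\item[(E4)] An edge $at$ for each demand $(a,t)$, and an edge $ab$ for all
$a\in A^+$ and $b\in A^-$ that are not rivals.
\end{compactenum}
The idea is shown in Fig.~\ref{fig:cell}. A row lives on one side of the chain
of cells, and its targets live on the other. To reach a target, the row has to
pass through the middle of a cell whose lid the target may cross. Rows of
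opposite signs that pass through the same cell have to intersect.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=.62cm,y=.36cm,font=\small]
\draw (-3,0)--(0,0) (7,0)--(10,0);
\foreach \s in {1,-1}{
  \draw (0,0)--(0,5*\s) (0,\s)--(2,\s);
  \draw (2,-1*\s)--(7,-1*\s)--(7,0)--(8,0)--(8,5*\s);
  \draw[densely dotted,thick] (2,-1*\s)--(2,-4*\s)--(7,-4*\s)--(7,0);
  \fill (2,\s) circle (1.5pt);}
\fill (0,0) circle (1.5pt) (7,0) circle (1.5pt);
\draw[red,very thick] (-3,5)--(10,5)
  (1,5)--(1,0)--(3,0)--(3,-2)--(6,-2) (5,-2)--(5,-3);
\draw[blue,very thick] (-3,-6)--(10,-6) (5,-6)--(5,-3);
\node[above] at (-2,5) {$a$};     \node[above] at (-2,-6) {$t$};
\node[above] at (-2,0) {$p_g$};   \node[above] at (9.2,0) {$p_{g+1}$};
\node[left] at (0,3) {$i_g^+$};   \node[left] at (0,-3) {$i_g^-$};
\node[right] at (8,3) {$o_g^+$};  \node[right] at (8,-3) {$o_g^-$};
\node at (5.5,1.7) {$o_g^-$};     \node at (5.5,-.25) {$o_g^+$};
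\node at (2.6,3.1) {$\ell_g^-$};  \node at (2.6,-3.1) {$\ell_g^+$};
\end{tikzpicture}
\caption{Cell $g$, with a row $a\in A^+$ that meets a target $t\in T^+$ in it.
The lids are dotted.}\label{fig:cell}
\end{figure}

\begin{lemma}\label{le:sound}
If $G_I$ is a string graph, then $I$ has a solution.
\end{lemma}

\begin{proof}
Fix a representation and identify vertices with their strings. The union
$\Omega$ of the frame strings is connected.

Let $g$ be a column. The vertices $i_g^+,o_g^-,o_g^+,i_g^-$ induce a 4-cycle in
this order. In each of $o_g^-$ and $i_g^-$, take a minimal subarc joining
$i_g^+$ to $o_g^+$. Connect the ends of these two arcs along $i_g^+$ and along
$o_g^+$. We get a simple closed curve with four \emph{sides}, one in each of
the four strings. It avoids $\Omega$, so it bounds a closed disk $Q_g$ disjoint
from $\Omega$. Every target meets $\Omega$ and avoids the four strings, so it
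is disjoint from $Q_g$ as well.

For $a\in A^\sigma$, let $S_a$ be the set of columns $g$ such that $a\cap Q_g$
contains a path between the sides in $i_g^\sigma$ and $o_g^\sigma$. Rivals are
disjoint strings, so they get disjoint sets by (F2).

Suppose that $S_a\cap t=\emptyset$ for some $(a,t)\in D^\sigma$. Let $g\in t$.
Since $a$ avoids $i_g^{-\sigma}$ and $o_g^{-\sigma}$, (F2) gives a path
$\gamma_g\subseteq Q_g\setminus a$ between these two strings. Let $Z$ be the
union of all links, of $i_g^{-\sigma}\cup\gamma_g\cup o_g^{-\sigma}$ for
$g\in t$, and of $i_g^{-\sigma}\cup\ell_g^\sigma$ for
$g\in\{0,\dots,r\}\setminus t$. By (E2), $Z$ is connected. The only frame
strings it meets are $v^L$ and $v^R$.

The set $a\cup t$ is connected by (E4), and the only frame strings it meets are
$v^+$ and $v^-$. It is disjoint from $Z$, because neither $a$ nor $t$ is
adjacent to a string used in $Z$ and both avoid the paths $\gamma_g$. So the
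frame, $Z$, and $a\cup t$ contradict (F1).
\end{proof}

\begin{lemma}\label{le:complete}
If an instance $I$ from Lemma~\ref{le:selection} has a solution, then $G_I$ is
$B_{O(k)}$-VPG.
\end{lemma}

\begin{proof}
We first represent the vertices by axis-parallel trees. Choose distinct
integers $x_t\ge4$ for the targets, distinct positive multiples $x_b$ of $3$
for the rows $b\in A^-$, and an integer $w$ that exceeds all of them by at
least $3$. Coordinates in cell $g$ are relative to the point $(g(w+3),0)$. A
list of points denotes the polygonal path through them.

\emph{Cells.} In each cell $g$, put
\begin{align*}
i_g^+&=[(0,0),(0,5)]\cup[(0,1),(2,1)],\\
o_g^+&=[(2,-1),(w,-1),(w,0),(w+1,0),(w+1,5)],\\
\ell_g^+&=[(2,-1),(2,-4),(w,-4),(w,0)],
\end{align*}
and obtain $i_g^-,o_g^-,\ell_g^-$ by reflection in the horizontal axis. Put
$p_{g+1}=[(w,0),(w+3,0)]$ and, in cell $0$, $p_0=[(-3,0),(0,0)]$. These sets
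intersect exactly as (E2) prescribes.

\emph{Trunks.} Every row and every target contains a horizontal segment from
abscissa $-2$ of cell $0$ to abscissa $w+1$ of cell $r$. Its height is $5$ for
$A^+$, $6$ for $T^-$, $-5$ for $A^-$, and $-6$ for $T^+$. A target $t\in T^+$
also contains $[(x_t,-6),(x_t,-3)]$ in each cell $g\in t$. For $t\in T^-$ we
use the reflected segments.

\emph{Frame.} Let $v^+$ contain $[(-2,5),(-2,7)]$ in cell $0$, and let $v^-$
contain the reflected segment. Let $v^L$ and $v^R$ start at the outer ends of
$p_0$ and $p_{r+1}$. Complete the frame with $O(1)$ segments, placing the rim
on a rectangle around the picture and the hub outside. So far we have realized
exactly (E1)--(E3).

\emph{Non-rivals.} In cell $0$, add
$[(1,-5),(1,-\frac12),(x_b,-\frac12),(x_b,0)]$ to each $b\in A^-$. To each
$a\in A^+$ add $[(1,5),(1,0),(w-1,0)]$, except that for each rival $b$ of $a$
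this path makes a detour at height $\frac12$ between the abscissas $x_b-1$ and
$x_b+1$. The newly intersecting pairs are exactly the non-rivals in
$A^+\times A^-$.

\emph{Demands.} For $a\in A^+$ and $g\in S_a$, add to $a$ the path
\[
[(1,5),(1,0),(3,0),(3,-2),(w-1,-2)]
\]
in cell $g$, together with $[(x_t,-2),(x_t,-3)]$ for each demand $(a,t)$ with
$g\in t$. For rows in $A^-$ use the reflected sets. Apart from rows of the same
sign, the part added to $a\in A^\sigma$ meets only $i_g^\sigma$, $o_g^\sigma$,
the targets $t\ni g$ with $(a,t)\in D^\sigma$, and the rows $b\in A^{-\sigma}$
with $g\in S_b$. Since we started from a solution, all demands are realized and
rivals stay disjoint. So the trees represent $G_I$.

Every tree has $O(k)$ segments, as there are $O(k)$ columns and targets, a
target has at most three columns, and a row has at most five rivals. All trees
lie in the half-integer grid. Replace each tree by the boundary of its
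$L_\infty$-neighborhood of radius $\frac18$. This is a simple closed
axis-parallel curve with $O(k)$ bends. Disjoint trees give disjoint curves.
Intersecting trees share a grid point $z$, and then both curves pass through
$z+(\frac18,\frac18)$. Finally, open each curve by deleting a short piece that
contains no point of this form.
\end{proof}

The graph $G_I$ has one vertex per row and per target and $O(r)$ further
vertices. So Lemmas~\ref{le:selection}--\ref{le:complete} prove
Theorem~\ref{th:reduction}.

\begin{theorem}\label{th:eth}
Assume ETH. Then string graphs on $n$ vertices cannot be recognized in
$2^{o(n^2/\log n)}$ time, and neither can realizable matchings with $n$ edges.
More generally, for every rational $\alpha\in(0,1]$, no
$2^{o(n^{1+\alpha}/\log n)}$-time algorithm distinguishes
$B_{\lceil n^\alpha\rceil}$-VPG graphs from graphs that are not string graphs.
\end{theorem}

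\begin{proof}
Let $M=N\log N$. Apply Theorem~\ref{th:reduction} with the least power of two
$k\ge\max\{4,M^{\alpha/(1+\alpha)}\}$. The graph has $O(M^{1/(1+\alpha)})$
vertices. Add isolated vertices until there are
$n=\lceil cM^{1/(1+\alpha)}\rceil$. If the constant $c$ is large enough, the
$O(k)$ bends of Theorem~\ref{th:reduction} are at most $n^\alpha$. Since
$n^{1+\alpha}/\log n=O(N)$, an algorithm as in the statement would solve 3-SAT
in $2^{o(N)}$ time. The first claims follow from the case $\alpha=1$.
\end{proof}

\begin{corollary}
Let $\varepsilon>0$. Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, no
polynomial-time reduction maps string graph recognition on $n$ vertices to
instances with $O(n^{2-\varepsilon})$ bits of any decision problem.
\end{corollary}

\begin{proof}
A 3-CNF formula on $v$ variables has $O(v^3)$ distinct clauses, so it reduces
to a graph with $n=O(\sqrt{v^3\log v})$. We would thus reduce 3-SAT to
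instances with $O(v^{3-\varepsilon'})$ bits for some $\varepsilon'>0$. Dell and
van Melkebeek~\cite{dm} proved that this implies
$\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\end{proof}

\section{Algorithms for Few Bends and for Weak Realizability}

We first note that Theorem~\ref{th:eth} is essentially tight when the number of
bends is prescribed. We then turn to {\sc Weak Realizability}, where edges may
need exponentially many bends.

\subsection{Few Bends}

Only the order of the coordinates matters in a $B_k$-VPG representation. So all
bends and endpoints can be placed on a grid of side $n(k+2)$, and we can try
all placements. Together with Theorem~\ref{th:eth}, this gives the following.

\begin{theorem}
Let $\alpha\in(0,1]$ be rational and $k=\lceil n^\alpha\rceil$. Then $B_k$-VPG
graphs on $n$ vertices can be recognized in $2^{O(nk\log n)}$ time but, under
ETH, not in $2^{o(nk/\log n)}$ time.
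\end{theorem}

\subsection{Weak Realizability}

Let $G$ have $m\ge2$ edges and $n$ vertices, none of them isolated, so that
$n\le2m$. We describe drawings of $G$ by words.

Take a plane tree with $n$ leaves whose inner nodes have degree $3$. Join each
leaf to a new node by two parallel edges, and attach to the new node a pendant
edge inside the resulting digon. This plane graph $\Gamma$ has $O(n)$ edges and
$n$ leaves, and all other nodes have degree $3$. Thicken it to a surface
$\Sigma$ that consists of one disk per node, glued along one arc, a
\emph{gate}, per edge. Then $\Sigma$ is a sphere with $n+1$ holes. Identify the
vertices of $G$ with the leaves of $\Gamma$, and place each vertex in its disk
on the boundary of $\Sigma$. Different vertices lie on different holes. Every
drawing of $G$ is homeomorphic to a drawing in $\Sigma$: cut out a small disk
next to each vertex and one more disk elsewhere.

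A \emph{letter} is a directed edge of $\Gamma$. A \emph{word} is a nonempty
walk in which no letter is followed by its reverse. If a word $u$ ends in a
node of degree $3$, it has two extensions $u\Le$ and $u\Ri$, which turn left
and right. If it starts in such a node, it has extensions $\Le u$ and $\Ri u$,
which arrive from the left and from the right. We write $\bar\Le=\Ri$ and
$\bar\Ri=\Le$. The words $\Le u\Ri$ and $\Ri u\Le$ are the \emph{diagonals} of
$u$.

A \emph{route} is a word between two distinct leaves. For a route $c$, let
$\occ_c(u)$ be the total number of occurrences of $u$ in $c$ and in the reverse
of $c$. We say that $c$ \emph{contains} $u$ if $\occ_c(u)>0$. Two routes
\emph{cross} if they contain opposite diagonals of some word. A route is
\emph{simple} if it does not cross itself. A \emph{routing} assigns to each
edge $e$ of $G$ a simple route $c_e$ between its endpoints. It is \emph{valid}
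if the routes of conflicting edges do not cross, and \emph{minimal} if it is
valid and has the least total length among valid routings.

The \emph{strands} at a letter are its occurrences in the routes and their
reverses. The \emph{past} of a strand is the word up to and including this
occurrence, and its \emph{future} is the word from there on. Two different
futures branch apart at some node, so the futures are linearly ordered from
left to right. The same holds for the pasts, read backwards. Write
$s\preceq s'$ if both the past and the future of $s$ are weakly to the left of
those of $s'$. As $G$ is simple, this is a partial order. Strands of routes
that do not cross are comparable, since the maximal common part of two
incomparable strands yields opposite diagonals. A set $B$ of strands is
\emph{convex} if $s\preceq s'\preceq s''$ and $s,s''\in B$ imply $s'\in B$.

\begin{lemma}\label{le:words}
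\begin{inparaenum}[(a)]
\item A weak realization in $\Sigma$ that crosses the gates $K$ times yields a
valid routing of total length at most $K$.
\item Take a routing and, for one direction of each edge of $\Gamma$, a linear
extension of $\preceq$. Then $G$ has a drawing in $\Sigma$ that crosses each
gate once per strand, in the chosen order, and in which two edges cross only if
their routes do.
\end{inparaenum}
\end{lemma}

\begin{proof}
(a) Record the gates crossed by each edge $e$ and cancel backtracking steps to
get $c_e$. Suppose that $c_e$ and $c_f$ contain opposite diagonals of $u$. The
universal cover of $\Sigma$ is a thickened plane tree. Lift the two edges so
that their routes pass through the same copy of $u$. The lifts lie in a
thickened finite subtree, which is a disk, and their four endpoints alternate
on its boundary. So the lifts share an interior point. Distinct lifts of one
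simple arc are disjoint. Hence $e\ne f$, and $e$ and $f$ cross.

(b) Place the strands on the gates in the chosen orders. Regard the disk of
each node as round and connect consecutive points of each route by chords. In
the disk of a leaf, all chords end in the vertex and are otherwise disjoint. In
any other disk, two chords have a gate in common. Suppose that their routes do
not cross, so that they are comparable as strands entering through this gate.
If they leave through different gates, the one that turns left enters further
left. If they leave through the same gate, they have the same order on both
gates. In both cases the chords are disjoint.
\end{proof}

The next lemma is the window argument of Schaefer and
\v{S}tefankovi\v{c}~\cite{ss}, applied to a gate.

\begin{lemma}\label{le:window}
In a minimal routing, every nonempty convex set $B$ of strands contains an odd
number of strands of some edge.
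\end{lemma}

\begin{proof}
Some linear extension makes $B$ consecutive: list first the strands outside $B$
that precede a member of $B$, then $B$, and then the rest. Take a corresponding
drawing from Lemma~\ref{le:words}(b), and a thin disk $\Delta$ around the part
of the gate that carries $B$. After a homeomorphism of the sphere, $\Delta$ is
the unit disk of the complex plane, the gate meets it in the real diameter, and
the drawing meets it in $|B|$ vertical chords. The map $\phi(z)=1/z$ takes the
outside of $\Delta$ to the inside and swaps the two ends of each chord.

Suppose that every edge has an even number of chords. Deleting the $2j$ chords
of an edge leaves pieces $P_0,\dots,P_{2j}$. Redraw the edge as
$P_0,\phi(P_1),P_2,\phi(P_3),\dots,P_{2j}$. Consecutive pieces fit together.
Even pieces lie outside $\Delta$, images of odd pieces lie inside, and $\phi$
is injective. So edges remain simple and no new pair of edges crosses.

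The new drawing crosses the unit circle $|B|$ times, so it crosses the upper or
the lower semicircle at most $|B|/2$ times. A homeomorphism supported near
$\Delta$ moves this semicircle onto the gate. We obtain a weak realization in
$\Sigma$ with fewer gate crossings, which contradicts minimality by
Lemma~\ref{le:words}(a).
\end{proof}

\begin{lemma}\label{le:share}
Let $q=2m+3$. A minimal routing has the following properties.
\begin{compactenum}[(a)]
\item If exactly $j$ routes contain a word $u$, then
$\sum_e\occ_{c_e}(u)<2^j$. In particular, every route has length $O(n2^m)$.
\item No route contains a word of the form $x^q$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) The strands whose future starts with $u$ form a convex set. List them in a
linear extension of $\preceq$. For each prefix of the list, record the parity
of the number of strands of each of the $j$ edges. Every interval of the list
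is convex, so these vectors are distinct by Lemma~\ref{le:window}. The bound on
the length follows by taking for $u$ a single letter.

(b) Suppose that some route contains $x^q$. A \emph{run} of \emph{exponent} $j$
is an occurrence of $x^j$, in a route $c$ or its reverse, that is neither
preceded nor followed by $x$. Extend a run in both directions for as long as it
follows $\cdots xxx\cdots$, obtaining a word $u$. Then $c$ continues as $XuY$
with $X,Y\in\{\Le,\Ri\}$, whereas the periodic continuation $\bar Xu\bar Y$ is
a subword of $x^{j+2}$. Call $X$ the \emph{side} of the run.

Let $j\ge2$. Deleting $|x|$ letters at either end of $u$ gives the same word
$u'$, and $c$ contains $Xu'\bar Y$ and $\bar Xu'Y$. As $c$ is simple, $X\ne Y$.
So $XuY$ is a diagonal, and $c$ contains neither $\bar Xu\bar Y$ nor $x^{j+2}$.
Each route therefore has at most two different exponents $j\ge2$. Hence some
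$j\in\{2,\dots,2m+2\}$ is not the exponent of any run.

Some run has exponent at least $q>j$; by symmetry let its side be $\Le$. Let
$B$ be the set of strands whose future starts with $x^j$, which are not
preceded by $xx$, and whose run has side $\Le$. The first condition defines an
interval of futures, and the other two say that the past branches off to the
left within the two preceding periods. So $B$ is convex. Each run with side
$\Le$ and exponent greater than $j$ contributes exactly two strands to $B$,
namely the starts of its first two copies of $x$. No other run contributes.
This contradicts Lemma~\ref{le:window}.
\end{proof}

We now show that a route is cheap to describe once its frequent subwords are
available in other routes. We build the route from its bispecial subwords, a
standard tool in combinatorics on words~\cite{cassaigne}.

Fix a route $c$ of a minimal routing and write $\occ$ for $\occ_c$. Call a word
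$u$ \emph{special} if $c$ contains all of $\Le u$, $\Ri u$, $u\Le$, and $u\Ri$.
For special $u$, let
\[
\delta(u)=\occ(\Le u)-\occ(u\Le)=\occ(\Le u\Ri)-\occ(\Ri u\Le).
\]
Since $c$ is simple, one of the last two terms is zero. If $\delta(u)\ne0$,
then $c$ contains exactly one diagonal $D(u)$ of $u$, and
$\occ(D(u))=|\delta(u)|$. Call $u$ \emph{$W$-heavy} if $|\delta(u)|\ge W$.

\begin{lemma}\label{le:code}
\begin{inparaenum}[(a)]
\item The route $c$ has $O(n^2m^2)$ special words.
\item Let $W\ge2$, and let $H$ be a list of at most $m$ simple routes of length
$O(n2^m)$ such that, for each $W$-heavy word $u$, some route of $H$ contains
$D(u)$. Then a fixed algorithm recovers $c$, up to reversal, in $2^{O(m)}$ time
from $H$ and $O(n\log(Wm))$ further bits.
\end{inparaenum}
\end{lemma}

\begin{proof}
(a) Of two special words with the same first letter, one is a prefix of the
other. Otherwise they start with $v\Le$ and $v\Ri$ for some $v$, and $c$
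contains both diagonals of $v$. The same holds for last letters and suffixes.
So if special words $u$ and $u'$ with $|u|<|u'|$ agree in their first and in
their last letters, then $u'$ has period $|u'|-|u|$. By
Lemma~\ref{le:share}(b), $|u|<(1-1/q)|u'|$. Each of the $O(n^2)$ pairs of
letters thus accounts for $O(q\log|c|)=O(m^2)$ special words.

(b) \emph{Chains.} The \emph{core} of a special word $u$ is the leftmost among
its shortest subwords $v$ with $\occ(v)=\occ(u)$. Every occurrence of $v$
extends to an occurrence of $u$. So $u$ is obtained by extending $v$ for as
long as all its occurrences agree, and distinct special words have distinct
cores.

Suppose that $|v|\ge3$, and write $v=Xu'Y$. Since $v$ is shortest, $Xu'$ and
$u'Y$ occur more often than $v$. So $c$ contains $Xu'\bar Y$ and $\bar Xu'Y$.
Thus $u'$ is special, and $X\ne Y$ because $c$ is simple. Hence $v=D(u')$. We
call $u'$ the \emph{predecessor} of $u$. As cores are distinct, no word is the
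predecessor of two words. So the special words form disjoint \emph{chains}.
Each chain starts with a word whose core has length at most $2$, and therefore
there are $O(n)$ chains.

For each chain with a $W$-heavy word, take its last such word $u$ and choose a
route in $H$ that contains $D(u)$, the \emph{guide} of the chain. For every
earlier word $u'$ of the chain, $D(u')$ is a subword of $u$, so the guide
contains it too. Being simple, the guide does not contain the opposite
diagonals. It thus reveals the sign of $\delta$ for all $W$-heavy words of its
chain.

\emph{Linear forms.} Let $\xi$ be the vector of the $O(n)$ numbers $\occ(v)$
with $|v|\le2$. The decoder is told which entries of $\xi$ are nonzero, but not
their values. It finds the words contained in $c$ in order of length, breaking
ties lexicographically. With each such word $v$ it keeps a linear form
$\lambda_v$ with $\lambda_v(\xi)=\occ(v)$.

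Suppose that this has been done up to length $l+1$. For each word $u$ of length
$l$ in $c$ that neither starts nor ends in a leaf, we have to treat the four
words $XuY$. If $u$ is not special, say $\Ri u$ is absent, then
$\occ(\Ri uY)=0$ and $\occ(\Le uY)=\occ(uY)$; the other cases are symmetric. If
$u$ is special, then $\delta(u)=\mu_u(\xi)$ for the known form
$\mu_u=\lambda_{\Le u}-\lambda_{u\Le}$. For $\delta(u)\ge0$ we have
\begin{gather*}
\occ(\Ri u\Le)=0,\qquad \occ(\Le u\Ri)=\delta(u),\\
\occ(\Le u\Le)=\occ(u\Le),\qquad \occ(\Ri u\Ri)=\occ(\Ri u),
\end{gather*}
and the case $\delta(u)\le0$ is symmetric. So the decoder only needs to learn
whether $\delta(u)$ is positive, zero, or negative.

\emph{The description.} The encoder follows the same process. It \emph{marks} a
special word $u$ if $|\delta(u)|<W$ and $\mu_u$ is not in the linear span of
the forms $\mu$ of the words marked before. At most $O(n)$ words are marked.
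For each of them it writes down $\delta(u)$ and the position of $u$ among the
special words. It also writes down the guides, in the order in which the chains
start. By (a), this takes $O(n\log(Wm))$ bits.

When the decoder meets a special word $u$, it first finds the core and hence
the chain of $u$. This is possible because $\occ(v)=\occ(u)$ holds exactly if,
while $v$ is extended letter by letter to $u$, the alternative extension is
never contained in $c$. If $u$ is marked, the decoder reads $\delta(u)$. If
$\mu_u$ is in the span of the forms marked so far, it computes $\delta(u)$. In
the remaining case $u$ is $W$-heavy, and the guide gives the sign. The longest
words found are $c$ and its reverse. The running time is polynomial in $n2^m$.
\end{proof}

Call a family of drawings of $G$ \emph{universal} if, for every $R$ such that
$(G,R)$ is weakly realizable, it contains a weak realization of $(G,R)$.

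\begin{theorem}\label{th:weak}
For every graph with $n$ vertices and $m$ edges, a universal family of
$2^{O(nm\log^2m)}$ drawings can be computed in $2^{O(nm\log^2m)}$ time. In
particular, {\sc Weak Realizability} can be solved within this time.
\end{theorem}

\begin{proof}
Let $(G,R)$ be weakly realizable. By Lemma~\ref{le:words}(a) it has a minimal
routing. We describe this routing by $O(nm\log^2m)$ bits, without reference
to~$R$.

Let $J=\lceil\log m\rceil$ and $W_j=2^{2^j}$ for $0\le j\le J$. Let
$\mathcal D_j$ be the set of the diagonals $D(u)$ of all $W_j$-heavy words of
all routes. By Lemma~\ref{le:code}(a), $|\mathcal D_j|=O(n^2m^3)$. By
Lemma~\ref{le:share}(a), each member of $\mathcal D_j$ is contained in more
than $2^j$ routes. In particular $\mathcal D_J=\emptyset$. Moreover, for any
subset of $\mathcal D_j$, some route contains at least a fraction $2^j/m$ of
it. Choosing routes greedily, we get a set $H_j$ of $O(2^{-j}m\log m)$ routes
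that together contain all of $\mathcal D_j$. Here $H_J=\emptyset$. Let $H_{-1}$
be the set of all routes.

For $j=J,\dots,0$, describe each route of $H_{j-1}$ by Lemma~\ref{le:code}(b)
with $H=H_j$ and $W=W_j$. Step $j$ takes
\[
\min\{m,\,O(2^{-j}m\log m)\}\cdot O\bigl(n(2^j+\log m)\bigr)=O(nm\log m)
\]
bits, so all steps together take $O(nm\log^2m)$ bits.

The algorithm enumerates all bit strings of this length and runs the decoder on
each, stopping it when it exceeds its time bound. Whenever the result is a
routing, it outputs a drawing as in Lemma~\ref{le:words}(b). This takes
$2^{O(m)}$ time per string, and the family is universal. To solve an instance,
we check each drawing against $R$.
\end{proof}

Theorem~\ref{th:weak} applies to streamed graphs with any window size and any
backbone. It also applies to SEFE with any number of input graphs, where $n$
and $m$ refer to their union and $R$ is computed in polynomial time. Further, a
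graph is a string graph exactly if, after subdividing each edge once, it can be
drawn so that edges at distinct nonadjacent original vertices do not cross
(see~\cite{ss}). So string graphs with $m$ edges and no isolated vertices can
be recognized in $2^{O(m^2\log^2m)}$ time.

Finally, the size of the family is almost optimal at every density.

\begin{theorem}\label{th:family}
For all integers $k\ge1$ and $k\le l\le k^2$, there is a graph with $\Theta(k)$
vertices and $\Theta(l)$ edges all of whose universal families have at least
$2^{kl}$ members.
\end{theorem}

\begin{proof}
Start with a wheel with rim $v^L,v^+,v^R,v^-$. For $1\le j\le k$, add a path
$v^+z_jv^-$ and edges $v^Ls_j$ and $v^Rt_j$. Then add $l$ \emph{long} edges of
the form $s_it_{i'}$. Let $f$ assign a sign to each pair $(e,j)$ of a long edge
and an index. Let $R_f$ consist of all pairs of edges, except for the pairs of
two long edges and the pairs $\{e,z_jv^{f(e,j)}\}$.

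To obtain a weak realization of $R_f$, draw all edges but the long ones without
crossings, with the hub outside the rim and everything else inside. Then lead
each long edge $e$ from left to right, crossing the $j$-th path in the edge
$z_jv^{f(e,j)}$.

If $f(e,j)\ne f'(e,j)$, no drawing serves both $R_f$ and $R_{f'}$. In such a
drawing the wheel, the path $v^+z_jv^-$, and the path from $v^L$ to $v^R$
through $e$ would form a subdivision of $K_5$ without crossings. So each of the
$2^{kl}$ functions $f$ needs its own drawing.
\end{proof}

The least size of a universal family equals the number of inclusion-minimal
sets of crossing pairs over all drawings of the graph, and it does not decrease
when edges are added. By Theorems~\ref{th:weak} and~\ref{th:family}, this
number lies between $2^{\Omega(n^3)}$ and $2^{O(n^3\log^2n)}$ for the complete
graph $K_n$.

\end{document}
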